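# Farb's fixed point theorem from opposite half-spaces of roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Farb's theorem that S-arithmetic groups of k-rank r ≥ 2, and elementary Chevalley groups of rank r ≥ 2 over finitely generated rings, have strong property FA_{r−1}. We weight the displacement of each generator by its root. A degree argument then gives a point fixed by all generators whose roots lie off some hyperplane, and these generate a subgroup of finite index.

## 1. Introduction

Throughout, X is a nonempty complete CAT(0) space and actions are isometric. An isometry is *semisimple* if its displacement function attains its infimum, and *elliptic* if it fixes a point. Consider the following condition on reduced singular homology:

$$\widetilde H_n(Y;\mathbb Z)=0\quad\text{for every open }Y\subseteq X.\tag{$D_n$}$$

A group has *strong property FA_n* if every action by semisimple isometries on a space satisfying $(D_n)$ has a global fixed point.

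**Theorem (Farb [F, Theorems 1.1 and 1.3]).** *Let r ≥ 2, and let Γ be one of the following.*

* **(A)** *The elementary Chevalley group E(Φ,R), where Φ is a reduced irreducible root system of rank r and R is a finitely generated commutative ring with 1.*
* **(B)** *An S-arithmetic subgroup of a connected, simply connected, absolutely almost simple group G of k-rank r over a number field k. Here S is a finite set of places containing the archimedean ones.*

*Then Γ has strong property FA_n for every 0 ≤ n ≤ r−1.*

Theorem 1.1 of [F] is stated with r−2, while its Corollary 1.2 and its proof use r−1. The statement above covers both. Finite generation of R is the standing hypothesis of [F, §4.2]. The bound is sharp, because $\mathrm{SL}_{r+1}(\mathbb Z[1/p])$ acts without a fixed point on an r-dimensional building.

### Previous work

For trees, the method goes back to Serre [Se]. Fukunaga [Fu] treated Chevalley groups over rings with finitely generated additive group.

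Farb's proof is the simplest one I know of the full theorem. It has three components.

1. It constructs r+1 subgroups, from the simple roots and the lowest root, which virtually generate Γ and any r of which generate a nilpotent group. This uses several root system lemmas, together with commutator and generation results of Abels, Fukunaga and Raghunathan.
2. It analyses nilpotent groups using the flat torus theorem.
3. It applies the topological Helly theorem.

Ye [Y1] applied Farb's criterion to noncommutative rings, and in [Y2] studied non-semisimple actions in type A, again through Helly's theorem. Ivanov [I] and Bridson [B] give other proofs and extensions of Helly's theorem. For $\mathrm{SL}_n(\mathbb Z)$ one can use bounded generation instead; see [B, §9].

Recently, Bader, Bader, Bader and Sauer [BBBS] proved Farb's conjecture on property FA_{r−1} for irreducible lattices, including cocompact ones, in rank r semisimple Lie groups with property (T). Their proof uses vanishing of cohomology with $L^1$ coefficients. It concerns lattices acting on complexes, rather than general CAT(0) spaces or general rings.

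### What is new

The theorem is Farb's; the contribution is a simpler proof. We do not construct a special system of r+1 subgroups. We take a sufficiently large finite family of root elements $g_i$, with roots $\alpha_i\in\mathbb R^r$, and consider the map

$$\varphi:X\to\mathbb R^r,\qquad \varphi(x)=-\sum_i d(x,g_ix)\,\alpha_i .$$

The elements with roots in an open half-space generate a nilpotent group, and this group fixes a point. A degree argument with φ shows that some two *opposite* half-spaces share a fixed point. Any two opposite half-spaces generate a subgroup of finite index.

The proof uses no highest root, no Helly or nerve theorem, no flat torus theorem, and no result of Abels, Fukunaga or [F]. Case (A) needs only textbook facts about root systems and the Chevalley relations. Case (B) retains two purely arithmetic inputs of Farb's proof, stated in §4: finite generation of Γ and Raghunathan's generation theorem.

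Proposition 3 was suggested by the matroid Helly theorem of Kalai and Meshulam [KM], applied to the linear matroid of the roots. We prove it directly. Lemma 2 is modelled on approximate-selection proofs of Kakutani's theorem, and builds a map skeleton by skeleton as in [I]. The statement of Lemma 1 is essentially [F, Corollary 2.4], and Lemma 6 is a classical part of Mal'cev theory. Both are proved here.

## 2. The geometric argument

We use four basic facts from [BH, II.1.4–1.5, II.2.8, II.6.2(4), II.6.8(1)].

* **(a)** Fixed sets are closed and convex. Nonempty convex sets are contractible.
* **(b)** A group fixes a point if a subgroup of finite index does. In particular, an isometry is elliptic if a positive power of it is.
* **(c)** A semisimple isometry remains semisimple on any nonempty closed convex invariant subset. Likewise, an elliptic one remains elliptic.
* **(d)** A non-elliptic semisimple isometry g translates a line, so $d(x,g^mx)$ grows linearly in m.

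**Lemma 1.** *Let a nilpotent group N act on X by semisimple isometries. Its elliptic elements form a subgroup containing [N,N], and any finitely many of them have a common fixed point.*

*Proof.* Each assertion involves only finitely many elements at a time, so we may assume N is finitely generated. Then N satisfies the ascending chain condition on subgroups. Choose K maximal among the normal subgroups that fix a point. By (c), Q = N/K acts semisimply on Fix(K). No central element z ≠ 1 of Q is elliptic, since the preimage of ⟨z⟩ would contradict maximality.

Suppose Q is not abelian. Choose a in its second centre but not in its centre, and b with z = [a,b] ≠ 1. As z is central, $z^{m^2}=[a^m,b^m]$, and this element moves a given point by O(m). By (d), z is elliptic, a contradiction.

Thus Q is abelian, and so has no nontrivial elliptic element. By (c), K is exactly the set of elliptic elements of N. ∎

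Let $\mathbb S^n$ be the unit sphere in $\mathbb R^{n+1}$.

**Lemma 2.** *Let X satisfy $(D_n)$. Let $F_v$, for $v\in\mathbb S^n$, be nonempty convex subsets of X. Suppose that for each v we have $F_w\subseteq F_v$ for all w near v. Then for every continuous $\varphi:X\to\mathbb R^{n+1}$ there are v and $x\in F_v$ with $\langle\varphi(x),v\rangle\le0$.*

*Proof.* Suppose not. Then the open set Y = {φ ≠ 0} contains every $F_v$.

Each v has an open neighbourhood $O_v$ whose points w satisfy $F_w\subseteq F_v$ and ⟨w,v⟩ > 0. Triangulate $\mathbb S^n$ so finely that each closed simplex lies in some $O_v$. For a simplex σ, let $C_\sigma$ be the convex hull of the union of the $F_w$ over the vertices w of σ. These sets are contractible and increase with σ. Induction on skeleta therefore gives a continuous $f:\mathbb S^n\to X$ with $f(\sigma)\subseteq C_\sigma$ for all σ.

If $p\in\sigma\subseteq O_v$, then $f(p)\in C_\sigma\subseteq F_v\subseteq Y$. Both p and φ(f(p)) have positive inner product with v, so the segment joining them misses 0. Hence

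$$\mathbb S^n\xrightarrow{\ f\ }Y\xrightarrow{\ \varphi\ }\mathbb R^{n+1}\setminus\{0\}$$

is homotopic to the inclusion. This forces $\widetilde H_n(Y)\neq0$, contrary to $(D_n)$. ∎

**Proposition 3 (opposite half-spaces).** *Let X satisfy $(D_n)$, with n < r. Let $(g_i)$ be a finite family of isometries of X, and let $\alpha_i\in\mathbb R^r$. Suppose that for every v ≠ 0, the $g_i$ with $\langle\alpha_i,v\rangle>0$ have a common fixed point. Then for some v ≠ 0, the $g_i$ with $\langle\alpha_i,v\rangle\ne0$ have a common fixed point.*

*Proof.* Projecting the $\alpha_i$ orthogonally to $\mathbb R^{n+1}$, we may assume r = n+1. Let $F_v$ be the common fixed set of the $g_i$ with $\langle\alpha_i,v\rangle>0$. Finitely many strict inequalities persist near v, so these sets satisfy the hypothesis of Lemma 2.

Put $\varphi(x)=-\sum_i d(x,g_ix)\alpha_i$. For $x\in F_v$,

$$\langle\varphi(x),v\rangle=\sum_{\langle\alpha_i,v\rangle<0}d(x,g_ix)\,|\langle\alpha_i,v\rangle|.$$

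By Lemma 2 this sum vanishes for some v and some $x\in F_v$. That point x is then also fixed by every $g_i$ with $\langle\alpha_i,v\rangle<0$. ∎

**Corollary 4.** *Let a finitely generated group Γ act semisimply on a space X satisfying $(D_n)$, with n < r. Let $\Phi\subset\mathbb R^r$ be finite, and let $\Gamma_\alpha$, for α ∈ Φ, be subgroups of Γ. Assume:*

1. *$N_v=\langle\Gamma_\alpha:\langle\alpha,v\rangle>0\rangle$ is nilpotent for every v ≠ 0;*
2. *$H_v=\langle\Gamma_\alpha:\langle\alpha,v\rangle\ne0\rangle$ has finite index in Γ for every v ≠ 0;*
3. *every element of every $\Gamma_\alpha$ is elliptic.*

*Then Γ fixes a point.*

*Proof.* There are only finitely many distinct groups $H_v$, and each is finitely generated by (2). So there is a finite family of pairs $(g_i,\alpha_i)$, with $g_i\in\Gamma_{\alpha_i}$, such that for every v ≠ 0 the $g_i$ with $\langle\alpha_i,v\rangle\ne0$ generate $H_v$. By (1), (3) and Lemma 1, Proposition 3 applies. Thus some $H_v$ fixes a point, and by (b) so does Γ. ∎

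It remains to check these hypotheses for the root subgroups in cases (A) and (B). Fix a semisimple action of Γ on a space satisfying $(D_n)$, with n < r.

## 3. Chevalley groups

The group Γ = E(Φ,R) is generated by the root subgroups $\Gamma_\alpha=x_\alpha(R)$, where $x_\alpha(s+t)=x_\alpha(s)x_\alpha(t)$. We use two standard relations ([C, Theorem 5.2.2 and Lemma 7.2.1]; see [St] for rings). For linearly independent roots β and γ,

$$[x_\beta(s),x_\gamma(t)]=\prod_{i,j\ge1,\ i\beta+j\gamma\in\Phi}x_{i\beta+j\gamma}(c_{ij}s^it^j).\tag{3.1}$$

Here the $c_{ij}$ are integers independent of s and t, and $c_{11}\neq0$ if β+γ is a root. Also, if $w_\beta=x_\beta(1)x_{-\beta}(-1)x_\beta(1)$ and $s_\beta$ is the reflection in β, then

$$w_\beta\Gamma_\alpha w_\beta^{-1}=\Gamma_{s_\beta\alpha}.\tag{3.2}$$

We need one observation about Φ.

**(∗)** *For every root α and every proper subspace $W\subset\mathbb R^r$, there is a root β ∉ W with ⟨α,β⟩ > 0.*

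Indeed, the span of Φ∖W is nonzero. It is preserved by reflections in roots outside W, and also by reflections in roots of W, since those permute Φ∖W. The Weyl group acts irreducibly [H, §10.4], so this span is $\mathbb R^r$. Thus some β ∈ Φ∖W is not orthogonal to α, and we change its sign if necessary.

**Condition (1).** By (3.1), the subgroups $\langle\Gamma_\alpha:\langle\alpha,v\rangle\ge c\rangle$, for c > 0, form a finite central series of $N_v$.

**Condition (2).** Let α be a root in $v^\perp$, and choose β by (∗) with $W=v^\perp$. The roots ±β and $s_\beta\alpha$ lie outside $v^\perp$. So $w_\beta$ and $\Gamma_{s_\beta\alpha}$ lie in $H_v$, and (3.2) gives $\Gamma_\alpha\subseteq H_v$. Hence $H_v=\Gamma$.

**Condition (3).** Given α, choose β by (∗) with W = ℝα, which is proper since r ≥ 2. Then γ = α−β is a root [H, §9.4]. As β and γ are linearly independent, some v has positive inner product with both.

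Let K be the subgroup of elliptic elements of $N_v$. By Lemma 1 and (b), $N_v/K$ is abelian and torsion-free. Write it additively, with bars for images. For t ∈ R and every integer m, applying (3.1) to $[x_\beta(m),x_\gamma(mt)]$ gives

$$0=\sum_{i,j}m^{i+j}\,c_{ij}\,\bar x_{i\beta+j\gamma}(t^j).$$

A polynomial with coefficients in a torsion-free abelian group that vanishes on ℤ is zero. The coefficient of $m^2$ here is $c_{11}\bar x_\alpha(t)$. Therefore $x_\alpha(t)\in K$.

The remaining hypothesis is well known. We include a proof for completeness.

**Lemma 5.** *E(Φ,R) is finitely generated.*

*Proof.* Fix h generators of the ring R. Let L be generated by the $x_\alpha(M)$, where α ∈ Φ and M is a monomial of degree at most h in these generators, including M = 1. It suffices to show that $x_\alpha(M)\in L$ for every monomial M.

By (∗), each root lies in a plane that meets Φ in a system of type $A_2$, $B_2$ or $G_2$. We work in that system and induct on the degree. A monomial of degree greater than h has the form $M=s^2t$, where s, t and st have smaller degree.

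In type $A_2$, use $[x_\beta(s),x_\gamma(st)]=x_{\beta+\gamma}(\pm M)$. This also shows that L contains all long root subgroups in type $G_2$, since the long roots form a system of type $A_2$.

In types $B_2$ and $G_2$, take any base {a,b} with a short and b long. Then (3.1) reads

$$[x_a(p),x_b(q)]=x_{a+b}(\pm pq)\,x_{2a+b}(\pm p^2q)\,y.$$

Here y = 1 in type $B_2$, and y is a product of long root elements in type $G_2$. In both cases y ∈ L. Taking (p,q) = (s,t) gives $x_{2a+b}(M)\in L$. As the base varies, this covers the short roots of $G_2$ and the long roots of $B_2$. Taking (p,q) = (1,M) then covers the short roots a+b of $B_2$. ∎

Corollary 4 now proves case (A). ∎

## 4. S-arithmetic groups

Embed G in $\mathrm{GL}_e$ over k, and let $\mathcal O$ be the ring of S-integers. By (b), we may assume that Γ is a finite index subgroup of $G(\mathcal O)$.

A maximal k-split torus grades the simple k-Lie algebra $\mathfrak g\subseteq M_e(k)$ of G:

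$$\mathfrak g=\mathfrak g_0\oplus\bigoplus_{\alpha\in\Phi}\mathfrak g_\alpha .$$

The set Φ of k-roots spans $\mathbb R^r$. Put

$$\mathfrak u_\alpha=\bigoplus_{j\ge1}\mathfrak g_{j\alpha},\qquad U_\alpha=\exp\mathfrak u_\alpha,\qquad\Gamma_\alpha=\Gamma\cap U_\alpha .$$

For a nonzero ideal $\mathfrak a\subseteq\mathcal O$, let $U_\alpha(\mathfrak a)$ consist of the elements of $U_\alpha\cap G(\mathcal O)$ congruent to 1 modulo $\mathfrak a$. The two arithmetic inputs are as follows.

* **Finite generation** [PR, Theorem 5.11]. The group Γ is finitely generated.
* **Raghunathan's theorem** [R, Theorem 1.2]. For G as in (B) and every nonzero ideal $\mathfrak a$, the groups $U_\alpha(\mathfrak a)$, α ∈ Φ, together generate a finite index subgroup of $G(\mathcal O)$.

**Condition (1).** Choose a basis of weight vectors of $k^e$, ordered by decreasing inner product of the weight with v. In this basis, every $\mathfrak g_\alpha$ with ⟨α,v⟩ > 0 is strictly upper triangular. So $N_v$ is unitriangular, hence nilpotent.

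Conditions (2) and (3) will both follow from Lemma 7. To prove it, we need to pass from Lie brackets to group commutators.

**Lemma 6.** *Given e and l ≥ 2, there is an integer m ≥ 1 with the following property. If $Z_1,\dots,Z_l\in M_e(k)$ are strictly upper triangular and $\Lambda=\langle\exp Z_1,\dots,\exp Z_l\rangle$, then*

$$\exp\big(m(Z_1+\dots+Z_l)\big)\in\Lambda,\qquad\exp\big(m[Z_1,Z_2]\big)\in[\Lambda,\Lambda].$$

*Proof.* It suffices to prove this for the generators $Z_i$ of the free nilpotent ℚ-Lie algebra of class c, with the Baker–Campbell–Hausdorff group law. We can then take c = e and specialize. We induct on c. For c = 1, take m = 1.

For c ≥ 2, let $\mathfrak z$ be the last nonzero term of the lower central series. By induction, for some m each of the two displayed elements has the form λ exp Z, with λ in the required group and $Z\in\mathfrak z$. The space $\mathfrak z$ is central and is spanned over ℚ by the brackets of length c in the $Z_i$. The exponentials of these brackets are the corresponding group commutators of the $\exp Z_i$. So $\exp(m'Z)\in[\Lambda,\Lambda]$ for sufficiently divisible m′. Since $(\lambda\exp Z)^{m'}=\lambda^{m'}\exp(m'Z)$, the integer mm′ works. ∎

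**Lemma 7.** *Let α ∈ Φ lie in a proper subspace $W\subset\mathbb R^r$. There are finitely many nilpotent groups $\Lambda_i=\langle\Gamma_{\beta_i},\Gamma_{\gamma_i}\rangle$, with $\beta_i,\gamma_i\in\Phi\setminus W$, such that the group D generated by the subgroups $\Gamma_\alpha\cap[\Lambda_i,\Lambda_i]$ contains $U_\alpha(\mathfrak a)$ for some $\mathfrak a\ne0$.*

*Proof.* Write $\mathfrak g=\mathfrak l\oplus\mathfrak m$, where $\mathfrak l$ is the sum of the weight spaces with weight in W, including $\mathfrak g_0$, and $\mathfrak m\ne0$ is the sum of the others. Since $[\mathfrak l,\mathfrak m]\subseteq\mathfrak m$, the space $\mathfrak m+[\mathfrak m,\mathfrak m]$ is stable under $\mathfrak l$ and contains $[\mathfrak m,\mathfrak g]$. It is therefore an ideal, and by simplicity it equals $\mathfrak g$.

Comparing weights, we see that $\mathfrak u_\alpha$ has a basis

$$Z_i=[A_i,B_i],\qquad A_i\in\mathfrak g_{\beta_i},\quad B_i\in\mathfrak g_{\gamma_i},\quad\beta_i,\gamma_i\notin W .$$

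The sum $\beta_i+\gamma_i$ is a nonzero vector of W, so $\beta_i$ and $\gamma_i$ are linearly independent. They thus lie in a common open half-space. As in condition (1), $A_i$ and $B_i$ are simultaneously strictly triangular, and $\Lambda_i$ is nilpotent.

Choose an integer q ≥ 1 such that $\exp(tA_i)$ and $\exp(tB_i)$ lie in Γ for all i and all $t\in q\mathcal O$. To find q, clear denominators so that these elements lie in $G(\mathcal O)$, then multiply by $[G(\mathcal O):\Gamma]!$.

Take m from Lemma 6 with $l=\max(2,\dim\mathfrak u_\alpha)$; shorter lists of matrices are padded with zeros. Applying that lemma to $qA_i$ and $tB_i$, with $t\in q\mathcal O$, gives

$$\exp(mq^2\mathcal O Z_i)\subseteq\Gamma_\alpha\cap[\Lambda_i,\Lambda_i].$$

Applying it again, to multiples of the $Z_i$, gives

$$\exp\Big(\sum_it_iZ_i\Big)\in D\qquad\text{whenever all }t_i\in m^2q^2\mathcal O .$$

For $u\in U_\alpha$, the coordinates $t_i$ of log u are polynomials over k, without constant term, in the entries of u−1. So they lie in $m^2q^2\mathcal O$ for all $u\in U_\alpha(\mathfrak a)$, provided $\mathfrak a$ is generated by a sufficiently divisible integer. ∎

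**Condition (3).** Apply Lemma 7 with W = ℝα. By Lemma 1, each $[\Lambda_i,\Lambda_i]$ consists of elliptic elements. By Lemma 1 for the nilpotent group $\Gamma_\alpha$, so does D. Now

$$U_\alpha(\mathfrak a)\subseteq D\subseteq\Gamma_\alpha,\tag{4.1}$$

and $U_\alpha(\mathfrak a)$ has finite index in $\Gamma_\alpha$ because $\mathcal O/\mathfrak a$ is finite. By (b), every element of $\Gamma_\alpha$ is elliptic.

**Condition (2).** For each root α, the group $H_v$ contains some $U_\alpha(\mathfrak a)$. If $\alpha\notin v^\perp$, this follows from (4.1). If $\alpha\in v^\perp$, it follows from Lemma 7 with $W=v^\perp$, since then every $\Lambda_i$ lies in $H_v$. Intersect these finitely many ideals and apply Raghunathan's theorem. It follows that $H_v$ has finite index in Γ.

Corollary 4 now proves case (B), and the Theorem is proved. ∎

## 5. Complements

### Farb's abstract criterion

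Farb also states a criterion for abstract groups [F, Theorem 5.1]. We did not need it, but it follows quickly from Lemmas 1 and 2.

**Proposition 8.** *Let $\Gamma_0,\dots,\Gamma_r$, with r ≥ 1, be finitely generated subgroups that together generate a finite index subgroup of Γ. Suppose that any r of them generate a nilpotent group. Suppose also that every element of each $\Gamma_i$ has a positive power in [N,N] for some nilpotent N ≤ Γ. Then Γ has strong property FA_{r−1}.*

*Proof.* Let Γ act semisimply on a space satisfying $(D_{r-1})$. By Lemma 1 and (b), any r of the closed convex sets $C_i=\operatorname{Fix}(\Gamma_i)$ meet.

Identify $\mathbb R^r$ with $\{v\in\mathbb R^{r+1}:\sum v_i=0\}$. For a unit vector v, let $F_v$ be the intersection of the $C_i$ with $v_i>\min_jv_j$. These sets satisfy the hypothesis of Lemma 2. Let φ(x) be the orthogonal projection of $-(d(x,C_i))_i$ to $\mathbb R^r$. For $x\in F_v$,

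$$\langle\varphi(x),v\rangle=\big|\min_jv_j\big|\sum_id(x,C_i).$$

By Lemma 2, some x lies in every $C_i$. Now apply (b). ∎

The same argument gives strong FA_{r−1} for a discrete group generated by the reflections in the faces of a compact Euclidean or hyperbolic r-simplex, as in [F, §5.3]. Any r of the r+1 reflections generate a finite group, so their fixed sets meet by (b).

### Why the choice of generators matters

The root subgroups for the simple roots and the lowest root need not generate E(Φ,R). In $\mathrm{Sp}_4(\mathbb F_2)\cong S_6$, they are generated by two transpositions $t_1,t_2$ and an involution s. The four transpositions $t_1,t_2,st_1s,st_2s$ generate a normal subgroup of $\langle t_1,t_2,s\rangle$. If the latter group were $S_6$, this normal subgroup would also be $S_6$. But four transpositions cannot generate $S_6$.

An argument based on those r+1 subgroups must therefore deal with small primes. Opposite half-spaces generate E(Φ,R) for every Φ and R, by the short argument for condition (2) in §3.

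## References

* **[BBBS]** S. Bader, S. Bader, U. Bader, R. Sauer, *Fixed point properties and cohomology of Banach representations of arithmetic groups*, arXiv:2609.24951.
* **[B]** M. R. Bridson, *Helly-type theorems, CAT(0) spaces, and actions of automorphism groups of free groups*, arXiv:2505.00943.
* **[BH]** M. R. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.
* **[C]** R. W. Carter, *Simple Groups of Lie Type*, Wiley, 1972.
* **[F]** B. Farb, *Group actions and Helly's theorem*, Adv. Math. 222 (2009), 1574–1588. Numbering refers to arXiv:0806.1692.
* **[Fu]** M. Fukunaga, *Fixed points of elementary subgroups of Chevalley groups acting on trees*, Tsukuba J. Math. 3 (1979), no. 2, 7–16.
* **[H]** J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Springer, 1972.
* **[I]** S. Ivanov, *On Helly's theorem in geodesic spaces*, arXiv:1401.6654.
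* **[KM]** G. Kalai, R. Meshulam, *A topological colorful Helly theorem*, Adv. Math. 191 (2005), 305–311.
* **[PR]** V. Platonov, A. Rapinchuk, *Algebraic Groups and Number Theory*, Academic Press, 1994.
* **[R]** M. S. Raghunathan, *A note on generators for arithmetic subgroups of algebraic groups*, Pacific J. Math. 152 (1992), 365–373.
* **[Se]** J.-P. Serre, *Trees*, Springer, 1980.
* **[St]** M. R. Stein, *Generators, relations and coverings of Chevalley groups over commutative rings*, Amer. J. Math. 93 (1971), 965–1004.
* **[Y1]** S. Ye, *Low-dimensional representations of matrix groups and group actions on CAT(0) spaces and manifolds*, arXiv:1207.6747.
* **[Y2]** S. Ye, *Rigidity of matrix group actions on CAT(0) spaces with possible parabolic isometries and uniquely arcwise connected spaces*, arXiv:2002.05320.
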